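\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\Pp}[2]{\mathbb{P}_{{#1}}\left\{{#2}\right\}}
\newcommand{\PPst}[2]{\mathbb{P}\left\{{#1}\ \middle|\ {#2}\right\}}
\newcommand{\Chn}{\widehat{C}_n}
\newcommand{\traindata}{\mathcal{D}_n}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}

\title{A short proof of the limits of training-conditional coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bian and Barber showed that full conformal prediction and the jackknife+, run at level $\alpha$, can miss almost every test point for a fraction $\approx\alpha$ of all training sets. Their counterexample is built from a modular sum, and its analysis requires a concentration bound that holds simultaneously for all rotations of the sample. We give a proof that needs neither ingredient. The regression algorithm reads its predictions from a table of independent coin tosses. One binomial tail bound and Markov's inequality then show that some fixed table defeats both methods at once, with a slightly better bound than the original. We also give a short proof of the companion guarantee for $K$-fold CV+, which removes the $\log K$ term from that result.
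\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X_1,Y_1),\dots,(X_{n+1},Y_{n+1})$ be i.i.d.\ draws from a distribution $P$ on $\Xcal\times\R$. A predictive inference method uses the first $n$ points, denoted $\traindata$, together with a regression algorithm $\alg$, to build a set $\Chn(X_{n+1})$ that should contain $Y_{n+1}$ with probability about $1-\alpha$. Someone who trains once and then makes many predictions sees the error rate
\[\alpha_P(\traindata)=\PPst{Y_{n+1}\notin\Chn(X_{n+1})}{\traindata}.\]
The usual distribution-free guarantees bound only the mean of this random variable. They leave room for the extreme case
\begin{equation}\label{eqn:worstcase}
\Pp{P^n}{\alpha_P(\traindata)\approx 1}\approx\alpha.
\end{equation}
The main theorem of \citet{bian2023} says that~\eqref{eqn:worstcase} does occur, for full conformal prediction and for jackknife+, whenever the features are nonatomic. In the other direction, they show that CV+ with large folds avoids it.

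This paper gives a simpler proof of that theorem. Suppose that we mark each possible training set as ``bad'' by tossing a coin with bias slightly below $\alpha$. A sample of $n+1$ points has $n+1$ subsets of size $n$, and their coins are independent, so it is very unlikely that more than a fraction $\alpha$ of them are bad. Let the algorithm make a large error at a point exactly when the other $n$ points form a bad set. If the actual training set is bad, then the test point is one of the few points with a large error, and it is not covered. Section~\ref{sec:proof_main} carries out this argument and makes the algorithm deterministic. The proof for CV+, in Section~\ref{sec:proof_CV}, is independent of it.

\section{Background}

Throughout, $\alpha\in(0,1)$, $[n]=\{1,\dots,n\}$, and
\[q=\lceil(1-\alpha)(n+1)\rceil.\]
A regression algorithm $\alg$ takes a finite list of points in $\Xcal\times\R$ and returns a function $\muh:\Xcal\to\R$. It is {\em symmetric} if reordering the list does not change the output.

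\subsection{Distribution-free methods}

\subsubsection{Full conformal prediction}
For $y\in\R$, let $\muh^y_{n+1}$ be the output of $\alg$ on $\traindata$ with the point $(X_{n+1},y)$ appended. Let $\widehat Q^y_{n+1}$ be the $q$-th smallest absolute residual of this fit on those $n+1$ points. The full conformal set \citep{vovk2005} is
\begin{equation}\label{eqn:full}
\Chn(X_{n+1})=\left\{y\in\R: |y-\muh^y_{n+1}(X_{n+1})|\le\widehat Q^y_{n+1}\right\}.
\end{equation}

\subsubsection{Jackknife+ and CV+}
Split $[n]$ into $K$ folds of equal size, without looking at the data. For $i\in[n]$, let $\muh_{-i}$ be the output of $\alg$ on $\traindata$ with the fold containing $i$ deleted, and let $R_i=|Y_i-\muh_{-i}(X_i)|$. The CV+ interval \citep{barber2021} is
\begin{multline}\label{eqn:CV}
\Chn(X_{n+1})=\Big[\textnormal{$q$-th largest of }\{\muh_{-i}(X_{n+1})-R_i\}_{i\in[n]},\\
\textnormal{$q$-th smallest of }\{\muh_{-i}(X_{n+1})+R_i\}_{i\in[n]}\Big],
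\end{multline}
understood as $\R$ if $q>n$. Jackknife+ is the case $K=n$, where $\muh_{-i}$ omits only the $i$-th point. If $\alg$ is randomized, its seeds are independent of the data and are held fixed in the definition of $\alpha_P(\traindata)$.

\subsection{Earlier work on conditional validity}

\paragraph{Positive results}
For symmetric algorithms, the mean of $\alpha_P(\traindata)$ is at most $\alpha$ for full conformal \citep{vovk2005} and at most $2\alpha$ for jackknife+ \citep{barber2021}. High-probability bounds on $\alpha_P(\traindata)$ were proved for split conformal by \citet{vovk2012}, for CV+ by \citet{bian2023}, and for rolling conformal prediction by \citet{cheng2026}. \citet{liang2025} obtain such bounds for slightly inflated full conformal and jackknife+ sets when the algorithm is stable.

\paragraph{Negative results}
The counterexamples of \citet{bian2023} give each feature vector a label in $\mathbb{Z}/M\mathbb{Z}$, and treat a training set as bad when the sum of its labels falls in a prescribed arc. The test point rotates the remaining leave-one-out sums by an arbitrary amount. Their proof therefore shows that {\em every} rotation of the arc contains roughly its share of the training labels, using the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality and a case analysis for arcs that wrap around. \citet[Chapter 4]{angelopoulos2024} give a streamlined version for full conformal with a general score function. It retains the modular sum and the simultaneous control of all rotations.

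We take from \citet{bian2023} the discretization of the features, and the idea of a two-valued fitted function that responds to whether an $n$-point subset is bad. What changes is that the bad sets are chosen independently at random, in the standard manner of the probabilistic method \citep{alon2016}. There are then no sums or rotations to analyze, and no uniform concentration bound to prove.

\section{Theoretical results}

The first two results concern distributions whose feature marginal $P_X$ is nonatomic. (On $\R^d$, or any standard Borel space, this means that $P_X$ has no point masses.) We begin with full conformal prediction.

\begin{theorem}\label{thm:full}
Let $n\ge2$ and let $P_X$ be nonatomic. For some symmetric, deterministic algorithm $\alg$, the full conformal set~\eqref{eqn:full} satisfies
\begin{equation}\label{eqn:main}
\Pp{P^n}{\alpha_P(\traindata)\ge1-n^{-2}}\ \ge\ \alpha-\sqrt{\frac{2\log n}{n}}-\frac{2}{n^2}.
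\end{equation}
\end{theorem}

\noindent Jackknife+ does not need a separate counterexample.

\begin{theorem}\label{thm:jack}
The algorithm in Theorem~\ref{thm:full} can be chosen so that~\eqref{eqn:main} holds for the jackknife+ interval as well.
\end{theorem}

\noindent For $n\ge2$ we have $2/n^2\le1/n\le\sqrt{(\log n)/n}$, so the right side of~\eqref{eqn:main} is at least $\alpha-3\sqrt{(\log n)/n}$. These results therefore imply \citet[Theorems 2 and 3]{bian2023}, where the constant is $6$ in place of $3$.

When the folds are large, CV+ cannot fail in this way.

\begin{theorem}\label{thm:CV}
Let $n=Km$ with $K\ge2$ and $m\ge1$. For every distribution $P$, every algorithm $\alg$, and every $\delta\in(0,1)$, the $K$-fold CV+ interval~\eqref{eqn:CV} satisfies
\[\Pp{P^n}{\alpha_P(\traindata)\le2\alpha+\sqrt{\frac{2\log(1/\delta)}{m}}}\ge1-\delta.\]
\end{theorem}

\noindent Here $\alg$ may be randomized and need not be symmetric. This is \citet[Theorem 4]{bian2023} with $\log(K/\delta)$ improved to $\log(1/\delta)$.

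\section{Proofs}

Both proofs work by finding independent bounded random variables. For CV+ they come from the data points within one fold. For full conformal and jackknife+ they come from the coins. The only concentration result we use is the inequality of \citet{hoeffding1963}: if $\bar Z$ is the average of $N$ independent random variables with values in $[0,1]$, then for all $\lambda\in\R$ and $\Delta\ge0$,
\begin{equation}\label{eqn:hoeffding}
\EE{e^{\lambda(\bar Z-\mathbb{E}\bar Z)}}\le e^{\lambda^2/(8N)},
\qquad
\PP{\bar Z-\mathbb{E}\bar Z\ge\Delta}\le e^{-2N\Delta^2}.
\end{equation}

\subsection{Proof for CV+}\label{sec:proof_CV}

The original proof combines the DKW inequality, a union bound over the folds, and a theorem on averages of p-values. We reduce the problem to the lower tail of one average. The hinge function below is familiar from the factor-of-two bound for averaged p-values \citep{ruschendorf1982,wang2024}. Conditional probabilities like our $V_i$ are used in a related counting argument by \citet{cheng2026}, and the final convexity step is from \citet[Section 5]{hoeffding1963}.

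\begin{proof}[Proof of Theorem~\ref{thm:CV}]
Condition on the folds and on any random seeds. Put $\Delta=\sqrt{\log(1/\delta)/(2m)}$ and $t=2\alpha+2\Delta$. We must show $\PP{\alpha_P(\traindata)>t}\le\delta$, and we may assume $t<1$. For $i\in[n]$, define
\[\Ecal_i=\big\{|Y_{n+1}-\muh_{-i}(X_{n+1})|>R_i\big\},\quad
V_i=\PPst{\Ecal_i}{\traindata},\quad
W_i=(1-V_i/t)_+.\]
Let $\bar W$ be the average of all the $W_i$, and let $\bar W_k$ be their average over fold $k$.

On the event $\Ecal_{\textnormal{miss}}=\{Y_{n+1}\notin\Chn(X_{n+1})\}$, at least $q$ of the $\Ecal_i$ occur by~\eqref{eqn:CV}, so at most $\alpha n$ of them fail. Hence
\[\alpha n\cdot\alpha_P(\traindata)\ \ge\ \sum_{i=1}^n\PPst{\Ecal_{\textnormal{miss}}\setminus\Ecal_i}{\traindata}\ \ge\ \sum_{i=1}^n\big(\alpha_P(\traindata)-V_i\big)_+.\]
If $\alpha_P(\traindata)>t$, then dividing by $n\,\alpha_P(\traindata)$ gives $\bar W\le\alpha=t/2-\Delta$.

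Given the data outside fold $k$, the residuals $R_i$ in that fold are i.i.d.\ with some CDF $F$, and $V_i=1-F(R_i)$ is stochastically no larger than a uniform variable on $[0,1]$. The $W_i$ in that fold are thus conditionally i.i.d.\ in $[0,1]$, with mean at least $\int_0^t(1-u/t)\,\mathrm{d}u=t/2$. Taking $\lambda=4m\Delta$ and applying Markov's inequality, convexity, and~\eqref{eqn:hoeffding} in turn,
\begin{multline*}
\PP{\bar W\le t/2-\Delta}\le e^{-\lambda\Delta}\,\EE{e^{\lambda(t/2-\bar W)}}\\
\le\frac{e^{-\lambda\Delta}}{K}\sum_{k=1}^K\EE{e^{\lambda(t/2-\bar W_k)}}
\le e^{-\lambda\Delta+\lambda^2/(8m)}=\delta,
\end{multline*}
as required.
\end{proof}

\subsection{Proof for full conformal and jackknife+}\label{sec:proof_main}

Like \citet{bian2023}, we use nonatomicity through the standard fact that, for every $M$, there is a measurable map $a:\Xcal\to[M]$ with $a(X)$ uniform on $[M]$ \citep[Proposition A.1]{dudley2011}. We call $a(x)$ the {\em label} of $x$.

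\begin{proof}[Proof of Theorems~\ref{thm:full} and~\ref{thm:jack}]
Put $p=\alpha-\sqrt{2(\log n)/n}$, which we may assume is positive. With $M=n^6$ labels, the chance that two of the $n+1$ points share a label is at most $\binom{n+1}{2}n^{-6}<n^{-4}$. So for a large enough constant $L$, with probability at least $1-n^{-4}$,
\begin{equation}\label{eqn:typical}
a(X_1),\dots,a(X_{n+1})\textnormal{ are distinct, and }|Y_1|,\dots,|Y_{n+1}|<L.
\end{equation}

\medskip\noindent{\em Step 1: toss the coins.}
For each $T\subseteq[M]$ draw $h(T)\sim\textnormal{Bernoulli}(p)$, independently of each other and of the data. Let $\alg_h$ map a data set whose set of labels is $T$ to
\[\muh(x)=\begin{cases}
2L\cdot h\big(T\setminus\{a(x)\}\big),&\textnormal{if }a(x)\in T,\\
2L\cdot\big(1-h(T\cup\{a(x)\})\big),&\textnormal{if }a(x)\notin T.
\end{cases}\]
For each fixed table $h$, this algorithm is symmetric and deterministic. Define
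\[B_i=h\big(\{a(X_j):j\in[n+1],\ j\ne i\}\big),\qquad i\in[n+1].\]
Given any data satisfying~\eqref{eqn:typical}, these are $n+1$ different entries of the table, so they are i.i.d.\ Bernoulli$(p)$. By~\eqref{eqn:hoeffding}, their average exceeds $\alpha$ with probability at most $e^{-2(n+1)(\alpha-p)^2}\le n^{-4}$. Thus the event
\[\Ecal=\big\{\textnormal{\eqref{eqn:typical} holds, and at least $q$ of the $B_i$ are zero}\big\}\]
has $\PP{\Ecal^c}\le2n^{-4}$.

\medskip\noindent{\em Step 2: if $\Ecal$ holds and $B_{n+1}=1$, both methods miss $Y_{n+1}$.}
In this case $I=\{i:B_i=0\}$ is a subset of $[n]$ with at least $q$ elements. For full conformal with $y=Y_{n+1}$, we have
\begin{equation}\label{eqn:fit_full}
\muh^y_{n+1}(X_i)=2LB_i,\qquad i\in[n+1].
\end{equation}
The residuals indexed by $I$ are below $L$, so $\widehat Q^y_{n+1}<L$, while the test residual is above $L$. For jackknife+, we have
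\begin{equation}\label{eqn:fit_jack}
\muh_{-i}(X_i)=2L(1-B_{n+1}),\qquad\muh_{-i}(X_{n+1})=2L(1-B_i),\qquad i\in[n].
\end{equation}
Each $i\in I$ gives $\muh_{-i}(X_{n+1})-R_i=2L-|Y_i|>L$, so the left endpoint of the interval is above $L>Y_{n+1}$.

\medskip\noindent{\em Step 3: fix the coins.}
The bit $B_{n+1}$ is determined by $h$ and $\traindata$, and it equals $1$ with probability $p$. When it does, Step 2 shows that both methods have
\[\alpha_P(\traindata)\ge1-\PPst{\Ecal^c}{h,\traindata}.\]
By Markov's inequality, $\PPst{\Ecal^c}{h,\traindata}$ exceeds $n^{-2}$ with probability at most $2n^{-2}$. Hence, with probability at least $p-2n^{-2}$ over $(h,\traindata)$, both methods have $\alpha_P(\traindata)\ge1-n^{-2}$. This probability is a weighted average over the finitely many tables $h$, so some fixed table does at least as well. Take $\alg=\alg_h$ for that table.
\end{proof}

\section{Conclusion}

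Full conformal and jackknife+ can fail on a fraction $\approx\alpha$ of training sets even when those sets have no special structure: a random choice of them works. The proof needs only that the $n+1$ leave-one-out subsets of the sample receive independent coins, and that the coin belonging to the test point is already decided by the training data.

\subsection{The role of the random table}
Our proof establishes that a good table exists, which is what the theorems assert, but it does not exhibit one. If an explicit algorithm is wanted, the same reasoning applies to the algorithms of \citet{bian2023}, because for a suitable modulus they too produce independent coins.

Take the labels to be uniform on $\{0,\dots,n\}$, and let $U_i$ be the residue of $\sum_{j\in[n+1]\setminus\{i\}}a(X_j)$ modulo $n+1$. Then $\sum_jU_j\equiv n\sum_ja(X_j)\equiv-\sum_ja(X_j)$, so
\[a(X_i)\equiv-U_i-\sum_{j=1}^{n+1}U_j\pmod{n+1}.\]
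The map from the labels to $(U_1,\dots,U_{n+1})$ is therefore a bijection of $\{0,\dots,n\}^{n+1}$, and the $U_i$ are i.i.d.\ uniform. Let $B_i$ indicate that $U_i<\lfloor p(n+1)\rfloor$. These are independent coins with bias between $p-\frac1{n+1}$ and $p$, and $B_{n+1}$ depends only on $\traindata$. With this modulus and threshold, the two algorithms of \citet{bian2023} satisfy~\eqref{eqn:fit_full} and~\eqref{eqn:fit_jack} respectively, whether or not the labels are distinct. After dropping distinctness from~\eqref{eqn:typical}, the proof above gives~\eqref{eqn:main} for them, with an additional loss of at most $\frac1{n+1}$.

\end{document}
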